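# A short proof of the Schröder case of the Theta conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interdonato and Iraci proved that $\langle\Theta_{e_l}\Theta_{e_k}\nabla E_{n-k-l,r},e_{n-d}h_d\rangle$ enumerates doubly decorated Dyck paths with marked peaks by dinv and area. We give a short proof from textbook facts. On the path side, the interaction between decorated rises and decorated valleys reduces to the inversion number of a word in six letters. On the symmetric function side, everything follows from the Cauchy identity, Macdonald–Koornwinder reciprocity and the one-row formula.

## 1. Introduction

### 1.1. The theorem

We use plethystic notation, with $\Omega[X]=\sum_{m\ge0}h_m[X]$ and $M=(1-q)(1-t)$. Write $[r]_q=(1-q^r)/(1-q)$ and $(z;q)_s=\prod_{i=0}^{s-1}(1-zq^i)$.

Let $H_\mu=\widetilde H_\mu[X;q,t]$ be the modified Macdonald polynomials. Give the cell $(i,j)$ of $\mu$, where $1\le i\le\mu_j$, the weight $\chi=q^{i-1}t^{j-1}$. Put
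$$B_\mu=\sum\chi,\qquad \Pi_\mu=\prod_{\chi\ne1}(1-\chi),\qquad \nabla H_\mu=\Big(\prod\chi\Big)H_\mu,\qquad \mathbf\Pi H_\mu=\Pi_\mu H_\mu .$$
The Theta operators [DIV21] are the linear operators given by $\Theta_fF=\mathbf\Pi\big(f[X/M]\,\mathbf\Pi^{-1}F\big)$ when $F$ has no constant term, and by $\Theta_f1=f[0]$. Thus $\Theta_f\Theta_g=\Theta_{fg}$. The functions $E_{n,s}$ are defined by
$$e_n\Big[X\frac{1-z}{1-q}\Big]=\sum_{s=0}^n\frac{(z;q)_s}{(q;q)_s}E_{n,s},\tag{1}$$
and are zero for all other indices.

A Dyck path of size $n$ is given by its area word $a_1,\dots,a_n$, with $a_1=0$ and $0\le a_{i+1}\le a_i+1$. North step $i\ge2$ is a *rise* if $a_i>a_{i-1}$, and a *valley* otherwise. Step $i$ is a *peak* if $i=n$ or $a_{i+1}\le a_i$.

By a *path* we mean a Dyck path with a set $\mathsf{dr}$ of *decorated* rises, a set $\mathsf{dv}$ of *decorated* valleys and a set $\mathsf{mp}$ of *marked* peaks. The configuration $i\in\mathsf{mp}$, $i+1\in\mathsf{dv}$, $a_{i+1}=a_i$ is forbidden. Marks do not count as decorations.

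Each rise is matched with the first later fall (two consecutive east steps) that crosses the same diagonal. A decorated valley is a *star valley* if it is immediately preceded by the fall matched with a decorated rise. Let $\mathsf{dv}^*$ be the set of star valleys. A pair $i<j$ is a *diagonal inversion* in the following four cases:

1. $a_i=a_j$, $i\notin\mathsf{dv}$, $i\notin\mathsf{mp}$;
2. $a_i=a_j+1$, $i\notin\mathsf{dv}$, $j\notin\mathsf{mp}$;
3. $a_i=a_j$, $i\in\mathsf{dv}^*$, $j\in\mathsf{dv}$, $i\notin\mathsf{mp}$;
4. $a_i=a_j$, $i\in\mathsf{dv}^*$, $j\notin\mathsf{dv}$, $j\notin\mathsf{mp}$.

The pair is a *star attack* if $a_i=a_j+1$, $i\in\mathsf{dr}$ and $j\in\mathsf{dv}$. Set
$$\operatorname{dinv}=\#\{\text{diagonal inversions}\}-\#(\mathsf{dv}\setminus\mathsf{dv}^*)-\#\{\text{star attacks}\},$$
$$\operatorname{area}=\sum_{i\notin\mathsf{dr}}a_i,\qquad \operatorname{touch}=\#\{i\notin\mathsf{dv}:a_i=0\}.$$

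**Theorem** (Interdonato–Iraci [II, Theorem 4.2]). *For all $n,k,l,r,d\ge0$,*
$$\langle\Theta_{e_l}\Theta_{e_k}\nabla E_{n-k-l,r},\,e_{n-d}h_d\rangle=\sum_\pi q^{\operatorname{dinv}(\pi)}t^{\operatorname{area}(\pi)},$$
*where $\pi$ ranges over the paths of size $n$ with $k$ decorated rises, $l$ decorated valleys, $d$ marked peaks and touch number $r$.*

### 1.2. Earlier proofs

The undecorated case is Haglund's $q,t$-Schröder theorem [H04]. Decorated rises alone were treated in [DV, DIV19], and decorated valleys alone in [DI].

The proof in [II] shows that both sides satisfy a recursion with a fourfold sum. Its combinatorial half needs two special product identities, each proved by induction. Its algebraic half quotes Theorems 2.5 and 2.6 of [H04] and the recursion [DIV19, Theorem 3.4]. That recursion rests on the summation formula [DV, Theorem 3.1], whose original proof takes about fifteen pages. D'Adderio and Romero [DR] later obtained the formula more quickly, through operator identities derived from the Garsia–Mellit five-term relation.

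Bai, Gu, Lin, Qiu and Zhang [BGLQZ] have since proved the full touching Theta conjecture, which implies the Theorem. Their proof of this stronger statement is much longer and uses the Dyck path algebra.

### 1.3. What is new

We keep the classical strategy, also used in [II], of deleting the main diagonal. We replace the hard step on each side.

* **Paths.** We encode the main diagonal by a word in six ordered letters. Up to a function of the letter multiplicities, the part of dinv that couples rises with valleys is the inversion number of this word. MacMahon's theorem then replaces the two inductive product identities.
* **Symmetric functions.** We obtain the summation formula of [DV] in a few lines, by summing one-row reciprocity against the Cauchy kernel. Haglund's formula for $\nabla E_{n,r}$ is a specialization of it. The recursion is its image under a linear functional.

No result of the papers in §1.2 is assumed.

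### 1.4. The classical facts used

From $q$-counting [A, Chapter 3] we use three facts. The first is MacMahon's theorem: the words with $m_c$ letters equal to $c$ have inversion enumerator $[\sum m_c]_q!/\prod[m_c]_q!$. The second is the $q$-binomial theorem,
$$\sum_{m+m'=n}\frac{q^{\binom m2}(-x)^m}{[m]_q!\,[m']_q!}=\frac{(x;q)_n}{[n]_q!},\qquad e_p\big[[r]_q\big]=q^{\binom p2}{r\brack p},\qquad h_b\big[[r]_q\big]={r+b-1\brack b}=\frac{(q^r;q)_b}{(q;q)_b}.\tag{2}$$
The third is the $q$-Vandermonde identity,
$$\sum_jq^{j(m'-b+j)}{m\brack j}{m'\brack b-j}={m+m'\brack b}.\tag{3}$$

From Macdonald theory [H08, Chapter 2] we use the Cauchy identity and the one-row formula,
$$\Omega[-XY/M]=\sum_\mu\kappa_\mu H_\mu[X]H_\mu[Y],\qquad H_{(r)}=(q;q)_r\,h_r\Big[\frac X{1-q}\Big].\tag{4}$$
The values of the scalars $\kappa_\mu\in\mathbb Q(q,t)$ will not matter. We also use reciprocity and its accompanying evaluation formula [GHT, Theorem 3.3]. For all partitions $\lambda$ and $\mu$,
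$$H_\mu[1-z]\,H_\lambda[1-z+zMB_\mu]=H_\lambda[1-z]\,H_\mu[1-z+zMB_\lambda],\qquad H_\mu[1-z]=\Omega[-zB_\mu].\tag{5}$$

## 2. The recursion

Both sides of the Theorem vanish unless $n\ge r+k+l$ and $n\ge d$. Multiply them by
$$(-u)^{n-d}\,v^{\,n-r-k-l}\,(-x)^k(-y)^l$$
and sum over $n,k,l,d$. The left and right sides become power series $S_r(v,y)$ and $G_r(v,y)$ in $u,v,x,y$. Clearly $S_0=G_0=1$. We show that both families satisfy
$$F_r(v,y)=\sum_{s,r'\ge0}h_s\big[(uy-u)[r]_q\big]\;h_{r'}\big[(tv-x)[s]_q\big]\;F_{r'}(tv,ty).\tag{R}$$

This proves the Theorem. Indeed, if $F_0=1$, then the terms with $s=0$ sum to $1$, and all other terms are divisible by $u$. So (R) determines all the $F_r$ by induction on the power of $u$.

## 3. The paths satisfy (R)

### 3.1. Deleting the roots

View the area word as the list of depths of the vertices of a plane forest in preorder (compare [BGLQZ, §2.2]). Regard the roots as siblings. Rises are first children, valleys are vertices with a previous sibling, and peaks are leaves.

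Let $i$ be the sibling just before a valley $j$. If $i$ is a leaf, then $i=j-1$ and a single east step precedes $j$. Otherwise $j$ is immediately preceded by the fall matched with the rise $i+1$. So the definitions in §1.1 say:

* the sibling just before a decorated valley must be unmarked;
* a decorated valley is a star valley exactly when that sibling has a decorated first child.

Following [II], give each root a letter:

| | undecorated | decorated valley |
|---|---|---|
| **unmarked** | N | V |
| **marked** | P | D |

Call the letters N and V *slots*. Only slots can have children. A *base* is a word in N, P, V, D in which every V or D immediately follows a slot, together with a set of *starred* slots. The base of a path is its word of roots, with a star on each slot whose first child is decorated.

Given a path $\pi$, delete its roots and erase the rise decorations on their children. This gives a path $\bar\pi$. The roots of $\bar\pi$ split into $\operatorname{touch}(\bar\pi)$ *runs*, each consisting of an undecorated root and the decorated valleys that follow it. A first child is never a valley, so the children of each slot of $\pi$ form a union of consecutive runs.

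Hence paths $\pi$ correspond bijectively to the following data:

* a base $W$, say with $s$ slots;
* integers $c_1,\dots,c_s\ge0$;
* a path $\bar\pi$ with $\operatorname{touch}(\bar\pi)=\operatorname{stars}(W)+\sum c_i$.

To rebuild $\pi$, go through the slots from left to right. If slot $i$ is unstarred, give it the next $c_i$ runs. If it is starred, give it the next $c_i+1$ runs and decorate its first child.

The terms of $\operatorname{dinv}(\pi)$ that involve no root add up to $\operatorname{dinv}(\bar\pi)$, since the surviving decorated valleys keep their star status. Each run given to slot $i$ creates $s-i$ inversions of type 2 with roots. Collecting the terms that involve a root, we get
$$\operatorname{dinv}(\pi)=\operatorname{dinv}(\bar\pi)+\sum_i(s-i)c_i+\operatorname{st}(W),\tag{6}$$
where $\operatorname{st}(W)$ is the sum of the following quantities.

* **(a)** The number of pairs formed by an N and a later N or P. These are inversions of type 1.
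* **(b)** For each starred slot, the number of later slots minus the number of later letters V and D. These are the type 2 inversions and the star attacks of its first child.
* **(c)** For each V or D that follows an unstarred slot, the number of earlier N's (type 1), minus one.
* **(d)** For each V or D that follows a starred slot, the total number of N's (types 1 and 4). For a V, add the number of later letters V and D (type 3).

### 3.2. Six letters

**Lemma 1.** *Let $W$ range over the bases with $s$ slots, $r$ letters from $\{\mathrm N,\mathrm P\}$ and $b$ letters from $\{\mathrm V,\mathrm D\}$. Then*
$$\sum_Wq^{\operatorname{st}(W)}(-x)^{\operatorname{stars}(W)}=e_{s-b}\big[[r]_q\big]\,h_b\big[[r]_q\big]\,(x;q)_s .$$

*Proof.* Put $p=s-b$. Both sides vanish unless $0\le p\le r$, and the only base with $s=0$ is $\mathrm P^r$. So assume $0\le p\le r$ and $s\ge1$. Fix for now the number $j$ of D's. There are then $\nu=p+j$ letters N.

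A string of P's can stand only just before an N or at the end. So a base is a base without P's, together with an arbitrary shuffle of its $\nu$ letters N with $r-\nu$ letters P. The P's do not affect (b)–(d). Summing $q^{\text{(a)}}$ over the shuffles gives the factor
$$q^{\binom\nu2}{r\brack\nu}.\tag{7}$$

Now take a base without P's, and record slot $i$ by a letter $w_i$ as follows.

| $w_i$ | slot $i$ | next root | contribution to (b)–(d) |
|:-:|:-:|:-:|:-:|
| 1 | unstarred | V | $L_i$ |
| 2 | unstarred | D | $L_i$ |
| 3 | unstarred | N or none | $0$ |
| 4 | starred | N or none | $R_i$ |
| 5 | starred | D | $R_i+(\nu-1)$ |
| 6 | starred | V | $(s-i)+(\nu-1)$ |

Here $L_i$ counts the letters $2,3,4,5$ to the left of $w_i$, and $R_i$ counts the letters $3,4$ to its right. The contribution of a V or D to (c) or (d) is charged to the slot just before it.

The word $w=w_1\cdots w_s$ determines the base. Its letter multiplicities $m_1,\dots,m_6$ satisfy
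$$m_3+m_4=p,\qquad m_2+m_5=j,\qquad m_1+m_6=b-j,\tag{8}$$
and the only other constraint is $w_s\in\{2,3,4,5\}$.

We check the last column. Slot 1 is an N, and slot $i+1$ is an N exactly when $w_i\in\{2,3,4,5\}$. So there are $L_i+1$ letters N among the first $i$ slots, and (c) equals $L_i$. The letters V and D after slot $i$ correspond to the positions $i'\ge i$ with $w_{i'}\notin\{3,4\}$. So (b) equals $R_i$ for the letter 4, and $R_i-1$ for the letters 5 and 6. Likewise (d) equals $\nu$ for the letter 5, and $\nu+(s-i-R_i)$ for the letter 6.

Apart from the constants $\nu-1$, the last column counts pairs of letters of $w$, and **it counts every inversion of $w$ exactly once**:

* the pairs $21,31,41,51,32,42,52$ are counted at their right letter;
* the pairs $43,53,54,61,62,63,64,65$ are counted at their left letter.

The only other pairs counted are $22$, $44$ and $66$. So (b)–(d) add up to
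$$\operatorname{inv}(w)+\binom{m_2}2+\binom{m_4}2+\binom{m_6}2+(\nu-1)(m_5+m_6).\tag{9}$$

It remains to sum. For fixed multiplicities, MacMahon's theorem applied to $w_1\cdots w_{s-1}$ gives
$$\sum_wq^{\operatorname{inv}(w)}=\frac{[s-1]_q!}{\prod_i[m_i]_q!}\sum_{c=2}^5q^{m_{c+1}+\dots+m_6}[m_c]_q=q^{m_6}\,\frac{[\nu]_q\,[s-1]_q!}{\prod_i[m_i]_q!}.$$
Since $\binom{m_2}2=\binom j2+\binom{m_5}2-(j-1)m_5$, the exponent $m_6$ and the other terms of (9) combine to
$$\binom j2+\binom{m_4}2+\Big(\binom{m_5}2+p\,m_5\Big)+\Big(\binom{m_6}2+\nu\,m_6\Big).$$
The number of stars is $m_4+m_5+m_6$. The sum over (8) therefore splits into three instances of (2), and equals
$$q^{\binom j2}[\nu]_q[s-1]_q!\;\frac{(x;q)_p}{[p]_q!}\,\frac{(xq^p;q)_j}{[j]_q!}\,\frac{(xq^{\nu};q)_{b-j}}{[b-j]_q!}=q^{\binom j2}{\nu\brack j}{s-1\brack b-j}(x;q)_s .$$
Finally, multiply by (7) and sum over $j$. By (3), the result is
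$$(x;q)_s\,q^{\binom p2}{r\brack p}\sum_jq^{j(p+j-1)}{r-p\brack j}{s-1\brack b-j}=(x;q)_s\,q^{\binom p2}{r\brack p}{r+b-1\brack b}.\qquad\square$$

*Example.* In [II, Example 4.9], four paths are grouped by their root words NDN and NND. This gives $q+q^3$ and $2q^2$, in which no $q$-binomial factor appears. Our words for these paths are $24,53$ and $42,35$. The rearrangement classes $\{24,42\}$ and $\{35,53\}$ give $q(1+q)$ and $q^2(1+q)$.

### 3.3. Proof of (R) for $G_r$

In $G_r$, a path has weight $q^{\operatorname{dinv}}$ times a product over its vertices. Each unmarked vertex gives a factor $-u$. In addition, a vertex of depth $a$ gives $-x$ if it is a decorated rise, $-t^ay$ if it is a decorated valley, and $t^av$ if it is undecorated and $a\ge1$. By (6), the weight of $\pi$ is
$$(-u)^s(-y)^b\,q^{\operatorname{st}(W)}(-x)^{\operatorname{stars}(W)}\prod_{i=1}^s(tvq^{s-i})^{c_i}$$
times the weight of $\bar\pi$ with $(v,y)$ replaced by $(tv,ty)$.

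Sum over $W$ and the $c_i$, with $s$ and $r'=\operatorname{stars}(W)+\sum c_i$ fixed. By Lemma 1, the factor multiplying $G_{r'}(tv,ty)$ is
$$\sum_b(-u)^{s-b}e_{s-b}\big[[r]_q\big]\,(uy)^bh_b\big[[r]_q\big]\cdot[z^{r'}]\frac{(xz;q)_s}{(tvz;q)_s}=h_s\big[(uy-u)[r]_q\big]\,h_{r'}\big[(tv-x)[s]_q\big].$$
This is (R).

## 4. The symmetric functions satisfy (R)

Write $\Theta^C=\Theta_{\Omega[CX]}$, and define
$$K_r(A)=\sum_\mu\kappa_\mu\,H_\mu[-A]\,H_\mu\big[M[r]_q\big]\,H_\mu[X].$$

### 4.1. The summation formula

The next lemma is [DV, Theorem 3.1] in generating function form.

**Lemma 2.** *Let $A=\beta-\alpha$ and $A'=t\beta-\alpha$, where $\alpha,\beta$ are variables. For $r\ge0$,*
$$K_r(A)=\sum_{s\ge0}h_s\big[A[r]_q\big]\;\Theta^{A'}H_{(s)}.$$

*Proof.* Both sides equal $1$ for $r=0$, so let $r\ge1$. Put $g_r=\mathbf\Pi^{-1}H_{(r)}=(1-q^r)h_r[X/(1-q)]$. Take $\lambda=(r)$ in (5), divide by $1-z$ and set $z=1$:
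$$H_\mu\big[M[r]_q\big]=\Pi_\mu\,g_r[MB_\mu]\qquad(\mu\ne\varnothing).\tag{10}$$
For $\mu=(s)$, this says that $(1-q^r)h_r\big[(1-t)[s]_q\big]$ is symmetric in $r$ and $s$. Replacing $t$ by $\alpha/\beta$ in this symmetry gives
$$(1-q^r)\,\beta^{s-r}\,h_r\big[A[s]_q\big]=(1-q^s)\,h_s\big[A[r]_q\big].\tag{11}$$

Now take $\lambda=(j)$ and $z=\beta/\alpha$ in (5). By homogeneity and the one-row formula,
$$H_\mu[-A]\;h_j\Big[\beta(1-t)B_\mu-\frac A{1-q}\Big]=h_j\Big[\frac{-A}{1-q}\Big]\,H_\mu\big[\beta M[j]_q-A\big].$$
Multiply by $z^j\kappa_\mu H_\mu[X]$, with $z$ a new variable, and sum over $\mu$ and $j\ge0$. On the right, the Cauchy identity turns the sum over $\mu$ into
$$\Omega\Big[\frac{AX}M-\beta[j]_qX\Big]=\Omega\Big[\frac{A'X}M\Big]\sum_s\beta^sq^{js}\,h_s\Big[\frac X{1-q}\Big].$$
For each $s$, the sum over $j$ is then $\Omega[-zq^sA/(1-q)]$. Multiplying both sides by $\Omega[zA/(1-q)]$, we obtain
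$$\sum_\mu\kappa_\mu H_\mu[-A]\,\Omega\big[z\beta(1-t)B_\mu\big]\,H_\mu[X]=\Omega\Big[\frac{A'X}M\Big]\sum_s\beta^s\,\Omega\big[zA[s]_q\big]\,h_s\Big[\frac X{1-q}\Big].$$
Take the coefficient of $z^r$, multiply by $(1-q^r)\beta^{-r}$ and use (11):
$$\sum_{\mu\ne\varnothing}\kappa_\mu H_\mu[-A]\,g_r[MB_\mu]\,H_\mu[X]=\Omega\Big[\frac{A'X}M\Big]\sum_{s\ge1}h_s\big[A[r]_q\big]\,g_s .$$
Apply $\mathbf\Pi$, use (10), and add $1$ to both sides. $\square$

Set $\alpha=0$ and $\beta=1$. The top coefficient in the evaluation formula gives $H_\mu[-1]=\prod(-\chi)$. So the degree $n$ part of Lemma 2 reads
$$\nabla e_n\big[X[r]_q\big]=\sum_{s=0}^n\frac{(q^r;q)_s}{(q;q)_s}\,t^{n-s}\,\Theta_{h_{n-s}}H_{(s)} .$$
This holds for every $r$, and the polynomials $(z;q)_s$ are linearly independent. Comparison with (1) gives Haglund's formula [H04, Theorem 2.5]:
$$\nabla E_{n,s}=t^{n-s}\,\Theta_{h_{n-s}}H_{(s)}.\tag{12}$$

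### 4.2. Exchanging two alphabets

From now on, $A$ and $C$ are polynomials in $u,v,x,y$ over $\mathbb Z[t]$ with no constant term, so all sums converge as formal power series. Let $\phi_A$ be the linear functional $H_\lambda\mapsto\Omega[AB_\lambda]$, and put
$$Z_r(A,C)=\phi_C\big(K_r(A)\big)=\sum_\mu\kappa_\mu\,H_\mu[-A]\,H_\mu\big[M[r]_q\big]\,\Omega[CB_\mu].$$
The next lemma is a form of [H04, Theorem 2.6]. The deformation of $\Theta_f$ in its proof also appears in [DR].

**Lemma 3.** $\ \phi_A\big(\Theta^CH_{(r)}\big)=Z_r(A,C)$.

*Proof.* Define $\mathbf\Pi_zH_\lambda=H_\lambda[1-z]\,H_\lambda$. By (5), the linear functional $\varepsilon_{\mu,z}:H_\lambda\mapsto H_\mu[1-z+zMB_\lambda]$ is given by
$$\varepsilon_{\mu,z}(F)=H_\mu[1-z]\cdot(\mathbf\Pi_z^{-1}F)[1-z+zMB_\mu].$$
Evaluation is multiplicative, so
$$\varepsilon_{\mu,z}\Big(\mathbf\Pi_z\big(f[X/M]\,\mathbf\Pi_z^{-1}F\big)\Big)=f\Big[\frac{1-z}M+zB_\mu\Big]\,\varepsilon_{\mu,z}(F).$$
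Let $z\to1$. For $\lambda\ne\varnothing$ we have $H_\lambda[1-z]/(1-z)\to\Pi_\lambda$. Hence the argument on the left tends to $\Theta_fF$, including when $F=1$, and
$$\varepsilon_{\mu,1}(\Theta_fF)=f[B_\mu]\,\varepsilon_{\mu,1}(F).$$
In particular, $\varepsilon_{\mu,1}(\Theta^CH_{(r)})=\Omega[CB_\mu]\,H_\mu\big[M[r]_q\big]$. The lemma follows because $\phi_A=\sum_\mu\kappa_\mu H_\mu[-A]\,\varepsilon_{\mu,1}$, by the Cauchy identity. $\square$

Apply $\phi_C$ to Lemma 2, and use Lemma 3 on the right. For monomials $\alpha,\beta$ of positive degree in $u,v,x,y$, this gives
$$Z_r(\beta-\alpha,\,C)=\sum_{s\ge0}h_s\big[(\beta-\alpha)[r]_q\big]\;Z_s(C,\,t\beta-\alpha).\tag{13}$$

### 4.3. Proof of (R) for $S_r$

If $F$ is homogeneous of degree $n$, then
$$\sum_d(-u)^{n-d}\langle F,e_{n-d}h_d\rangle=\big\langle F,\Omega[(1-u)X]\big\rangle=F[1-u]=\phi_{-u}(F),$$
where the last step is the evaluation formula in (5). By (12) and Lemma 3,
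$$S_r(v,y)=\phi_{-u}\big(\Theta^{tv-x-y}H_{(r)}\big)=Z_r(-u,\;tv-x-y)=Z_r(uy-u,\;tv-x).$$
The last equality holds term by term, because $H_\mu[u]\,\Omega[-yB_\mu]=H_\mu[u-uy]$.

Now apply (13) twice, first with $(\alpha,\beta)=(u,uy)$ and then with $(\alpha,\beta)=(x,tv)$:
$$S_r(v,y)=\sum_{s,r'\ge0}h_s\big[(uy-u)[r]_q\big]\;h_{r'}\big[(tv-x)[s]_q\big]\;Z_{r'}(tuy-u,\;t^2v-x).$$
The last factor is $S_{r'}(tv,ty)$. So the $S_r$ satisfy (R), and the Theorem is proved. $\blacksquare$
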